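\documentclass[a4paper,11pt]{article}

\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{conj}[theo]{Conjecture}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Inf}{Inf}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Esp}{\mathbb{E}}
\newcommand{\Pl}{\mathcal{P}}
\newcommand{\Cyc}{\mathcal{Z}}
\newcommand{\Bd}{\mathcal{B}}
\newcommand{\sd}{\mathrm{sd}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{A sharp homological transition at the self-dual point\\
of Ising lattice gauge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study Ising lattice gauge theory on the four-dimensional torus. We prove
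that its homological phase transition is sharp and occurs exactly at Wegner's
self-dual point, a statement previously known for gauge groups of odd prime
order. We deduce that, at this point, neither plaquette correlations on the
torus nor boundary effects in $\Z^4$ decay exponentially. We also obtain that
the four-dimensional toric code corrects erasures at every rate below
$\sqrt2-1$.
\end{abstract}

\section{Introduction}

Let $T$ be the cubical torus with vertex set $(\Z/N\Z)^4$, and let $q\geq 2$ be
an integer. Give every oriented edge $e$ a value $f(e)$ in $\Z_q=\Z/q\Z$, with a
change of sign when $e$ is reversed. For a unit square $P$, or {\em plaquette},
let $\delta f(P)$ be the sum of the four values around $P$. {\em Potts lattice
gauge theory} with coupling $\beta>0$ is the probability measure that gives $f$
a weight $e^\beta$ for each plaquette with $\delta f(P)=0$. The case $q=2$ is
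{\em Ising lattice gauge theory}. The model has a duality that exchanges large
and small couplings and fixes the {\em self-dual point}
$$\beta_\sd=\log(1+\sqrt q).$$

Wegner \cite{We71} introduced the Ising model of this family and its duality in
1971. Since then $\beta_\sd$ has been expected to be its transition point, and
simulations agree \cite{CJR79}. Duality alone does not prove this: the self-dual
point could lie inside an intermediate phase, between two transitions that are
dual to one another. For large $q$, a transition at $\beta_\sd$ was established
in \cite{KS82,LMR89}, by methods that do not reach $q=2$.

On a torus, the phases can be told apart by homology. The gauge theory is
represented by a random set of plaquettes, the {\em plaquette random-cluster
model} \cite{HS16,DS22}, and one asks which homology classes of the torus are
realised by closed surfaces made of these plaquettes. This is homological
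percolation in the sense of Bobrowski and Skraba \cite{BS20}. The same
information governs the response of the gauge theory to the twisted boundary
conditions of 't~Hooft \cite{tH79}. Extending their work with Kahle on
independent plaquettes \cite{DKS20}, Duncan and Schweinhart \cite{DS22} proved
that, with probability tending to $1$, no non-zero class is realised below the
self-dual point and every class is realised above it. Their theorem requires a
coefficient field of characteristic different from $2$. Since the coefficients
are dictated by the gauge group, it applies to gauge theory when $q$ is an odd
prime, and it leaves Wegner's original model open.

Our goal is to settle this case. We shall prove the sharp transition at
$\beta_\sd$ for $q=2$, and more generally for every square-free $q$. We shall
also show that the self-dual point is critical in a sense that involves only
local observables of the gauge theory. The transition that we locate is the
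homological one. The stronger conjecture that Wilson loops in $\Z^4$ pass from
an area law to a perimeter law at $\beta_\sd$, for which see \cite{DS22}, is not
proved here.

The difficulty is to show that all classes appear at the same time. In
\cite{DKS20,DS22} this follows from the irreducibility of the homology of the
torus under the symmetries of the cube, which relies on reflections acting by
changes of sign. Modulo $2$ there are no signs and the representation is
reducible. For example, the sum of the six coordinate planes is fixed by every
symmetry, so symmetry permits a phase in which this is the only non-zero class
present. The same obstacle is met in \cite{SS26}. We shall replace
irreducibility by an inequality: {\em every homology class has at most the
weight of each of its coordinate components}. It comes from the positivity of
the partition functions with prescribed electric and magnetic flux. This
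positivity, a form of reflection positivity \cite{OS78}, is well known in gauge
theory \cite{tH79,TY85,NTU23}, where it is used to classify phases that are
assumed to have a mass gap. We apply it in several directions in turn, and need
no such assumption. The passage from this inequality to a sharp threshold
follows the scheme of \cite{BD12,DKS20,DS22}, which combines duality on the
torus with an influence theorem.

\paragraph{Outline and results:}
We work with cells of any dimension $i$ in a torus of dimension $d$. The
self-dual case is $d=2i$, and Wegner's model is $q=2$, $i=2$, $d=4$.
Sections~\ref{section:homology} and~\ref{section:models} collect the facts that
we need on homology and on the representations of the gauge theory.

Section~\ref{section:comparison} proves the inequality between classes,
Theorem~\ref{theo:comparison}. In Section~\ref{section:appearance} we derive our
main result, Theorem~\ref{theo:main}: when $d=2i$ and $q$ is square-free, all
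non-zero classes appear at the self-dual point, in a window of width
$O(1/\log N)$. For prime $q$ and arbitrary $i,d$, they appear at a common
threshold, which may depend on $N$ (Corollary~\ref{cor:general}).

Section~\ref{section:correlations} concerns the self-dual point itself. When $q$
is not a perfect square, two plaquettes at distance about $N/2$ have covariance
at least of order $N^{-2d}\log^2N$ (Theorem~\ref{theo:covariance}). Moreover,
the boundary of a box of radius $R$ in $\Z^d$ has an effect at least of order
$R^{-d}\log R$ on a central plaquette (Theorem~\ref{theo:boundary}).

Section~\ref{section:erasure} gives the lower bound $\sqrt2-1\approx0.414$ on
the erasure threshold of the four-dimensional toric code.
Section~\ref{section:conclusion} gathers the results for Wegner's model and
discusses what remains open.

\section{Background on homology}\label{section:homology}

Throughout, $q\geq2$, $1\leq i\leq d-1$ and $N\geq4$ are integers. Constants may
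depend on $q,i,d$, but never on $N$. See \cite{Ha02} for the standard facts
recalled in this section.

\subsection{Homology of the cubical torus}

Let $T$ be the cubical torus with vertex set $(\Z/N\Z)^d$. A cell is a pair
$(v,I)$, where $v$ is its base vertex and $I\subset\{1,\dots,d\}$ is its set of
directions. It is oriented by the increasing order on $I$. The cells of
dimension $i$ are called {\em plaquettes}. They form a set $\Pl$ of cardinality
$$n=kN^d,\qquad\text{where } k=\binom di.$$

Let $C_j$ be the group of functions from the $j$-cells to $\Z_q$. We use it both
for chains and for cochains, with the pairing $\pair gz=\sum_c g(c)z(c)$. The
boundary map is $\partial$, and the coboundary map $\delta$ is its transpose. We
write $|z|$ for the number of cells on which $z$ is non-zero, and
$\chi(y)=\exp(2\pi\sqrt{-1}\,y/q)$ for $y\in\Z_q$. For subgroups $A,A'$ of a
group $\Z_q^S$ with its standard pairing, character theory gives
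$$|A|\,|A^\perp|=q^{|S|},\qquad A^{\perp\perp}=A,\qquad
(A\cap A')^\perp=A^\perp+A'^\perp .$$
These identities do not require $q$ to be prime.

Let $\Cyc\subset C_i$ be the group of cycles and $\Bd\subset\Cyc$ the group of
boundaries. The cocycles form the group $\Bd^\perp$ and the coboundaries the
group $\Cyc^\perp$. The homology group $H=\Cyc/\Bd$ is a free $\Z_q$-module,
with a basis $(e_I)_{|I|=i}$ represented by the coordinate subtori. We set
$$Q=|H|=q^k,$$
write $h=\sum_Ih_Ie_I$, and equip $H$ with the pairing $m\cdot h=\sum_Im_Ih_I$.
The class of a cycle $z$ is denoted by $[z]$. Translations of $T$ act trivially
on $H$, and a permutation $\sigma$ of the coordinates sends $e_I$ to
$\pm e_{\sigma(I)}$.

Let $\tau_I\in C_i$ be the indicator of the plaquettes $(v,I)$ such that $v_j=0$
for all $j\in I$. These cocycles represent the basis dual to $(e_I)$. For
$m\in H$, the cocycle $\tau_m=\sum_Im_I\tau_I$ therefore satisfies
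$$\pair{\tau_m}z=m\cdot[z]\qquad(z\in\Cyc),$$
and every cocycle differs by a coboundary from exactly one $\tau_m$.

\subsection{Homology carried by a set of plaquettes}

\begin{defi}
For $\omega\subset\Pl$, let $C(\omega)$ be the group of $i$-chains supported in
$\omega$, and let $\Cyc(\omega)=\Cyc\cap C(\omega)$. The {\em homology carried
by} $\omega$ is the subgroup
$$V=V(\omega)=\{[z]: z\in\Cyc(\omega)\}\subset H.$$
\end{defi}

Suppose that $d=2i$. The dual cell complex of $T$ is a translate of $T$, and the
dual of a plaquette is a plaquette. We thus obtain a permutation $P\mapsto P^*$
of $\Pl$. With suitable signs, it induces an automorphism $*$ of $C_i$ that maps
cocycles onto cycles and coboundaries onto boundaries. Hence
$\theta(m)=[*\tau_m]$ is an automorphism of $H$. The cycle $*\tau_I$ is, up to
sign, a coordinate subtorus in the directions complementary to $I$, so that
$\theta(e_I)=\pm e_{I^c}$. We set
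$$\omega^*=\{P^*: P\notin\omega\}.$$
The next lemma is a version of the duality of \cite{DKS20,DS22}, which we prove
for coefficients in $\Z_q$.

\begin{lemma}\label{lemma:duality}
If $d=2i$, then for every $\omega\subset\Pl$,
$$V(\omega^*)=\theta\bigl(V(\omega)^\perp\bigr)\qquad\text{and}\qquad
|\Cyc(\omega^*)|=\frac{q^{\,n-|\omega|}}{|\Bd|}\,
\frac{|\Cyc(\omega)|}{|V(\omega)|}.$$
\end{lemma}

\begin{proof}
Let $A=\Bd+C(\omega)$. The group $A^\perp$ consists of the cocycles that vanish
on $\omega$, so $*$ maps it onto $\Cyc(\omega^*)$. Therefore
$\theta(m)\in V(\omega^*)$ if and only if $\tau_m$ belongs to
$$A^\perp+\Cyc^\perp=(A\cap\Cyc)^\perp=(\Bd+\Cyc(\omega))^\perp,$$
that is, if and only if $m\in V(\omega)^\perp$. For the second formula, note
that $\Bd\cap C(\omega)$ is the kernel of the surjection
$\Cyc(\omega)\to V(\omega)$. Thus
$|A|=|\Bd|\,q^{|\omega|}|V(\omega)|/|\Cyc(\omega)|$, and
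$|\Cyc(\omega^*)|=q^n/|A|$.
\end{proof}

\section{Random plaquettes and random cycles}\label{section:models}

\subsection{Three descriptions of the gauge theory}

With a coupling $\beta>0$ we always associate the parameters
$$p=1-e^{-\beta},\qquad x=\frac{e^\beta-1}q=\frac p{q(1-p)},\qquad
t=\frac x{1+x}=\frac p{p+q(1-p)}.$$
At $\beta_\sd$ we have $x=1/\sqrt q$ and $p=p_\sd=\sqrt q/(1+\sqrt q)$.

For $m\in H$, the {\em partition function with twist} $m$ is
$$\Xi(m)=\sum_{f\in C_{i-1}}
\exp\Bigl(\beta\sum_{P\in\Pl}\ind{\delta f(P)+\tau_m(P)=0}\Bigr).$$
Let $\mu_m$ be the probability measure on $C_{i-1}$ proportional to the terms of
this sum. The gauge theory is $\mu=\mu_0$. Its plaquette variables and its twist
ratios are
$$u_P=\ind{\delta f(P)=0},\qquad \rho_m(\beta)=\Xi(m)/\Xi(0).$$

The {\em plaquette random-cluster measure} \cite{HS16,DS22,DS24} gives a set
$\omega\subset\Pl$ the probability
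$$\phi_p(\omega)\ \propto\ x^{|\omega|}\,|\Cyc(\omega)|.$$
The usual definition multiplies $p^{|\omega|}(1-p)^{n-|\omega|}$ by the order of
the $(i-1)$-th homology group, over $\Z_q$, of the union of $\omega$ and the
$(i-1)$-skeleton. The two definitions agree because
$|\partial C(\omega)|=q^{|\omega|}/|\Cyc(\omega)|$. Expectation under $\phi_p$
is denoted by $\Esp_p$.

\begin{defi}
The {\em weight} of a class $h\in H$ is
$$W(h)=\sum_{z\in\Cyc,\ [z]=h}t^{|z|}.$$
We set $W=\sum_hW(h)$, and denote by $\nu$ the probability measure
$\nu(z)=t^{|z|}/W$ on $\Cyc$.
\end{defi}

The usual high-temperature expansion relates these objects.

\begin{lemma}\label{lemma:dictionary}
For all $h,m\in H$,
\begin{align}
\frac{W(h)}W&=\Esp_p\Bigl(\frac{\ind{h\in V}}{|V|}\Bigr),\label{eq:weight}\\
\rho_m&=\sum_{z\in\Cyc}\nu(z)\chi(m\cdot[z])=\phi_p(m\in V^\perp).
\label{eq:twist}
\end{align}
Moreover, if $P\neq P'$ and $\kappa=d\log t/d\beta>0$, then
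\begin{equation}\label{eq:cov}
\Cov_\mu(u_P,u_{P'})=\kappa^2\Cov_\nu\bigl(\ind{z(P)\neq0},\ind{z(P')\neq0}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The number of cycles of class $h$ in $\Cyc(\omega)$ is
$\ind{h\in V(\omega)}|\Cyc(\omega)|/|V(\omega)|$. Multiplying by $x^{|\omega|}$
and summing over $\omega$ gives
$$\sum_\omega x^{|\omega|}|\Cyc(\omega)|\frac{\ind{h\in V(\omega)}}{|V(\omega)|}
=\sum_{[z]=h}x^{|z|}(1+x)^{n-|z|}=(1+x)^nW(h).$$
The sum over $h$ shows that the normalising constant of $\phi_p$ is $(1+x)^nW$,
and \eqref{eq:weight} follows. The average of $\chi(m\cdot h)$ over $h\in V$ is
$\ind{m\in V^\perp}$, which gives the second equality in \eqref{eq:twist}.

Next, for $y\in\Z_q$ we have
$e^{\beta\ind{y=0}}=(1+x)\sum_{g\in\Z_q}t^{\ind{g\neq0}}\chi(gy)$. Insert this
at every plaquette. The sum of $\chi(\pair{\delta f}z)$ over $f$ is $|C_{i-1}|$
if $z$ is a cycle and $0$ otherwise, so
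$$\Xi(m)=|C_{i-1}|\,(1+x)^n\sum_{z\in\Cyc}t^{|z|}\chi(m\cdot[z]).$$
This is the first equality in \eqref{eq:twist}. If each plaquette has its own
coupling $\beta_P$, the same computation gives
$$\Xi(0)=|C_{i-1}|\prod_P(1+x_P)\sum_{z\in\Cyc}\ \prod_{P:\,z(P)\neq0}t_P.$$
Differentiating the logarithm in $\beta_P$ and $\beta_{P'}$ yields
\eqref{eq:cov}.
\end{proof}

\subsection{Monotonicity and sharp thresholds}

The group $\Cyc(\omega\cup\omega')$ contains $\Cyc(\omega)+\Cyc(\omega')$, while
$\Cyc(\omega\cap\omega')=\Cyc(\omega)\cap\Cyc(\omega')$. Hence $\phi_p$
satisfies the lattice condition
$$\phi_p(\omega\cup\omega')\,\phi_p(\omega\cap\omega')\geq
\phi_p(\omega)\,\phi_p(\omega').$$
By the FKG inequality \cite{Gr06}, increasing events are positively correlated,
and so are decreasing events. Adding a plaquette multiplies $|\Cyc(\omega)|$ by
a factor between $1$ and $q$. Therefore
\begin{equation}\label{eq:energy}
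p/q\ \leq\ t\ \leq\ \phi_p\bigl(P\in\omega\mid\omega\setminus\{P\}\bigr)\ \leq\ p.
\end{equation}

We shall use the influence theorem of Graham and Grimmett \cite{GG06}.

\begin{theo}\label{theo:GG}
There is an absolute constant $c_0>0$ with the following property. Let $\phi$ be
a strictly positive probability measure on the subsets of an $n$-element set,
satisfying the lattice condition, and let $A$ be an increasing event. Then, for
some element $P$,
$$\Inf_A(P):=\phi(A\mid P\in\omega)-\phi(A\mid P\notin\omega)\ \geq\
c_0\min\{\phi(A),1-\phi(A)\}\frac{\log n}n.$$
\end{theo}

Set $\gamma=c_0/(qk)$.

\begin{lemma}\label{lemma:threshold}
Let $A$ be an increasing event invariant under translations. Then
\begin{equation}\label{eq:differential}
\frac d{dp}\phi_p(A)\geq\gamma\,\phi_p(A)\bigl(1-\phi_p(A)\bigr)\log N.
\end{equation}
Consequently, for $0<p\leq p'<1$,
\begin{equation}\label{eq:integrated}
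\phi_p(A)\bigl(1-\phi_{p'}(A)\bigr)\leq N^{-\gamma(p'-p)}.
\end{equation}
\end{lemma}

\begin{proof}
All influences are non-negative by the FKG inequality. Differentiating the
definition of $\phi_p$ and using \eqref{eq:energy}, we get
$$\frac d{dp}\phi_p(A)=\sum_P
\frac{\phi_p(P\in\omega)\,\phi_p(P\notin\omega)}{p(1-p)}\Inf_A(P)
\geq\frac1q\sum_P\Inf_A(P).$$
The plaquette provided by Theorem~\ref{theo:GG} has $N^d=n/k$ translates, all
with the same influence. This gives \eqref{eq:differential}. If $A$ is neither
empty nor certain, \eqref{eq:differential} says that the logarithm of
$\phi_p(A)/(1-\phi_p(A))$ has derivative at least $\gamma\log N$. Integration
gives \eqref{eq:integrated}, which is trivial in the two remaining cases.
\end{proof}

\section{Comparison of the homology classes}\label{section:comparison}

\subsection{Transfer matrices}

Write $T$ as the product of a circle of length $N$, in the first direction, and
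a torus $T'$ of dimension $d-1$. An $i$-chain of $T$ has a unique decomposition
$$z=\sum_{s\in\Z/N\Z}\bigl(\{s\}\times b_s+[s,s+1]\times a_s\bigr),$$
where the $b_s$ are $i$-chains and the $a_s$ are $(i-1)$-chains of $T'$. Its
boundary is
$$\partial z=\sum_s\bigl(\{s\}\times(\partial b_s+a_{s-1}-a_s)
-[s,s+1]\times\partial a_s\bigr).$$
Thus $z$ is a cycle exactly when
\begin{equation}\label{eq:slices}
\partial a_s=0\quad\text{and}\quad\partial b_s=a_s-a_{s-1}\qquad
\text{for all }s.
\end{equation}
The first condition is void when $i=1$.

Decompose $H=H'\oplus H''$, where $H'$ is spanned by the $e_I$ with $1\in I$ and
$H''$ by the others. We identify $H'$ with the $(i-1)$-th homology group of $T'$
through $I\mapsto I\setminus\{1\}$. By the definition of $\tau_I$, the component
of $[z]$ in $H'$ is then $[a_0]$. For $m\in H''$, the cocycle $\tau_m$ vanishes
on the plaquettes that contain the first direction, and it has the same
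restriction $\tau'_m$ to every slice $\{s\}\times T'$. Hence
\begin{equation}\label{eq:horizontal}
m\cdot[z]=\sum_s\pair{\tau'_m}{b_s}\qquad(m\in H'').
\end{equation}

For $m\in H''$, define a matrix indexed by the $(i-1)$-cycles of $T'$ by
\begin{equation}\label{eq:transfer}
K_m(a,a')=t^{(|a|+|a'|)/2}\sum_{b:\ \partial b=a'-a}t^{|b|}
\chi(\pair{\tau'_m}b),
\end{equation}
where $b$ ranges over the $i$-chains of $T'$. This entry vanishes unless
$[a]=[a']$. So $K_m$ is block diagonal, with one block $K_{m,h'}$ for each
$h'\in H'$. In the language of \cite{tH79}, $h'$ is the electric flux and $m$ is
the magnetic flux.

\begin{lemma}\label{lemma:positive}
Every matrix $K_m$ is Hermitian and positive semidefinite.
\end{lemma}

\begin{proof}
For an $(i-1)$-cochain $f$ of $T'$, put
$$F(f)=\sum_bt^{|b|}\chi(\pair{\tau'_m+\delta f}b)
=\prod_P\bigl(1-t+qt\,\ind{\tau'_m(P)+\delta f(P)=0}\bigr),$$
where the sum is over all $i$-chains of $T'$ and the product is over its
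$i$-cells. Since $0<t<1$, we have $F(f)>0$. Let $M$ be the number of cochains
$f$. The indicator of $\partial b=a'-a$ equals
$M^{-1}\sum_f\chi(\pair f{\partial b+a-a'})$. Substituting this in
\eqref{eq:transfer} gives
$$K_m(a,a')=\frac1M\sum_fF(f)\,\psi_f(a)\,\overline{\psi_f(a')},
\qquad\psi_f(a)=t^{|a|/2}\chi(\pair fa).$$
This is a positive combination of positive semidefinite matrices of rank one.
\end{proof}

\subsection{A class and its coordinate components}

\begin{theo}\label{theo:comparison}
For every $h\in H$ and every set $I$ of $i$ directions,
$$W(h)\leq W(h_Ie_I).$$
\end{theo}

\begin{proof}
Fix $h'\in H'$. By \eqref{eq:slices} and \eqref{eq:horizontal}, expanding the
trace gives, for $m\in H''$,
$$\Tr\bigl(K_{m,h'}^N\bigr)=\sum_{h''\in H''}W(h'+h'')\,\chi(m\cdot h'').$$
These traces are non-negative by Lemma~\ref{lemma:positive}. Fourier inversion
on $H''$ therefore yields
$$W(h'+h'')=\frac1{|H''|}\sum_{m\in H''}\chi(-m\cdot h'')\Tr\bigl(K_{m,h'}^N\bigr)
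\leq\frac1{|H''|}\sum_{m\in H''}\Tr\bigl(K_{m,h'}^N\bigr)=W(h').$$

Let $\pi_j:H\to H$ be the projection that keeps the coordinates $h_J$ with
$j\in J$ and sets the others to zero. We have shown that $W(h)\leq W(\pi_1h)$.
The transposition of the directions $1$ and $j$ preserves $W$ and conjugates
$\pi_1$ to $\pi_j$. So $W(h)\leq W(\pi_jh)$ for all $j$ and $h$. Apply this
successively for every $j\in I$. The coordinates that survive are those indexed
by sets $J\supset I$, and the only such set of cardinality $i$ is $I$.
\end{proof}

\begin{coro}\label{cor:comparison}
For every $h$ and $I$, we have $\phi_p(h\in V)\leq Q\,\phi_p(h_Ie_I\in V)$.
\end{coro}

\begin{proof}
Since $1\leq|V|\leq Q$, equation \eqref{eq:weight} gives
$W(h)/W\leq\phi_p(h\in V)\leq Q\,W(h)/W$. Use the upper bound for $h$ and the
lower bound for $h_Ie_I$.
\end{proof}

\section{Appearance of homology in a random set of plaquettes}
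\label{section:appearance}

\subsection{From one class to all classes}

Let $r>1$ be a prime power dividing $q$. The classes annihilated by $r$ form the
subgroup $(q/r)H$. Consider the events
$$A_r=\{V\text{ contains an element of order }r\},\qquad
S_r=\{(q/r)H\subset V\}.$$
They are increasing and invariant under translations, and $S_r\subset A_r$. When
$q$ is prime, in particular in the Ising case, we have $r=q$ and these events are
simply $\{V\neq0\}$ and $\{V=H\}$.

\begin{lemma}\label{lemma:all}
For every $p$, we have $\phi_p(S_r)\geq\bigl(\phi_p(A_r)/Q^2\bigr)^k$.
\end{lemma}

\begin{proof}
By the union bound, some $h$ of order $r$ satisfies
$\phi_p(h\in V)\geq\phi_p(A_r)/Q$. As $r$ is a prime power, some coordinate
$h_I$ has order $r$. Then $h_Ie_I$ and $(q/r)e_I$ generate the same subgroup,
and Corollary~\ref{cor:comparison} gives
$$\phi_p\bigl((q/r)e_I\in V\bigr)\geq\phi_p(A_r)/Q^2.$$
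Permuting the directions shows that the left-hand side does not depend on $I$.
The event $S_r$ is the intersection of these $k$ increasing events, so the FKG
inequality concludes the proof.
\end{proof}

For prime $q$, this already gives a single threshold in every dimension. The
probability $\phi_p(V\neq0)$ increases continuously and strictly from $0$ to
$1$. Let $\lambda_N$ be the value of $p$ at which it equals $1/2$.

\begin{coro}\label{cor:general}
Let $q$ be any prime and let $1\leq i\leq d-1$. Then
\begin{align*}
\phi_p(V\neq0)&\leq2N^{-\gamma(\lambda_N-p)}&&\text{for }p\leq\lambda_N,\\
\phi_p(V\neq H)&\leq(2Q^2)^kN^{-\gamma(p-\lambda_N)}&&\text{for }p\geq\lambda_N.
\end{align*}
\end{coro}

\begin{proof}
Lemma~\ref{lemma:all} gives $\phi_{\lambda_N}(S_q)\geq(2Q^2)^{-k}$. Apply
\eqref{eq:integrated} to $A_q$ and to $S_q$.
\end{proof}

\subsection{Location of the threshold}

From now on we assume that $d=2i$. We write $\phi_\sd$ and $\Esp_\sd$ for the
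measure and the expectation at $p_\sd$.

\begin{theo}\label{theo:main}
Let $d=2i$ and let $q\geq2$ be square-free. There is a constant $C$ such that,
for all $N\geq4$,
\begin{align*}
\phi_p(V\neq0)&\leq CN^{-\gamma(p_\sd-p)}&&\text{for }p\leq p_\sd,\\
\phi_p(V\neq H)&\leq CN^{-\gamma(p-p_\sd)}&&\text{for }p\geq p_\sd.
\end{align*}
\end{theo}

Through \eqref{eq:twist}, this becomes a statement about the gauge theory.

\begin{coro}\label{cor:twist}
Under the same assumptions, for every $m\neq0$,
$$\lim_{N\to\infty}\rho_m(\beta)=
\begin{cases}1&\text{if }\beta<\beta_\sd,\\0&\text{if }\beta>\beta_\sd.\end{cases}$$
\end{coro}

To prove the theorem we need estimates at $p_\sd$ that are uniform in $N$. At
this point $qx=1/x$, so Lemma~\ref{lemma:duality} shows that
$x^{|\omega^*|}|\Cyc(\omega^*)|$ is a constant multiple of
$x^{|\omega|}|\Cyc(\omega)|/|V(\omega)|$. As $\omega\mapsto\omega^*$ is a
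bijection, we obtain
\begin{equation}\label{eq:selfdual}
\phi_\sd(\omega^*)=\frac{\phi_\sd(\omega)}{|V(\omega)|\,\Esp_\sd(1/|V|)}
\ \geq\ \frac{\phi_\sd(\omega)}Q.
\end{equation}

The next lemma does not require $q$ to be square-free. Let $\ell$ be a prime
whose exponent in $q$ is an odd number $2j+1$, and set
\begin{equation}\label{eq:r}
r=\ell^{\,j+1},\qquad\eta=Q^{-1}(2Q^3)^{-k}.
\end{equation}
A class belongs to $rH$ if and only if its order divides $q/r$. Since the
exponent of $\ell$ in $q/r$ is $j$, this means that its order is not a multiple
of $r$. Consequently
\begin{equation}\label{eq:Ar}
A_r=\{V\not\subset rH\}.
\end{equation}

\begin{lemma}\label{lemma:uniform}
With $r$ and $\eta$ as in \eqref{eq:r}, we have
$$\phi_\sd(S_r)\geq\eta\qquad\text{and}\qquad1-\phi_\sd(A_r)\geq\eta.$$
\end{lemma}

\begin{proof}
The orthogonal of $(q/r)H$ is $rH$. So $\omega\in S_r$ if and only if
$V(\omega)^\perp\subset rH$. The automorphism $\theta$ preserves $rH$, and
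Lemma~\ref{lemma:duality} together with \eqref{eq:Ar} gives
$$\omega\in S_r\iff\omega^*\notin A_r.$$
Summing \eqref{eq:selfdual} over the complement of $S_r$, and then over $S_r$,
we find
$$\phi_\sd(A_r)\geq\frac{1-\phi_\sd(S_r)}Q,\qquad
1-\phi_\sd(A_r)\geq\frac{\phi_\sd(S_r)}Q.$$
Since $S_r\subset A_r$, the first inequality implies
$\phi_\sd(A_r)\geq1/(Q+1)\geq1/(2Q)$. Lemma~\ref{lemma:all} then gives
$\phi_\sd(S_r)\geq(2Q^3)^{-k}=Q\eta$, and the second inequality finishes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Every prime $\ell$ dividing $q$ has exponent $1$, so Lemma~\ref{lemma:uniform}
applies with $r=\ell$. By \eqref{eq:integrated},
\begin{align*}
\phi_p(A_\ell)&\leq\eta^{-1}N^{-\gamma(p_\sd-p)}&&\text{for }p\leq p_\sd,\\
1-\phi_p(S_\ell)&\leq\eta^{-1}N^{-\gamma(p-p_\sd)}&&\text{for }p\geq p_\sd.
\end{align*}
If $V\neq0$, then $V$ has an element of prime order, so some $A_\ell$ occurs. If
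$V\neq H$, then some $S_\ell$ fails, because the subgroups $(q/\ell)H$ generate
$H$. Summing over $\ell$ gives the result with $C=q/\eta$.
\end{proof}

For prime $q$, the twist ratio at the threshold has simple explicit bounds.

\begin{theo}\label{theo:explicit}
Let $d=2i$ and let $q$ be prime. For all $I$ and all $N\geq4$,
$$\frac1{1+\sqrt Q}\ \leq\ \rho_{e_I}(\beta_\sd)\ \leq\ \frac1{1+\sqrt q}.$$
\end{theo}

\begin{proof}
Multiply the equality in \eqref{eq:selfdual} by
$$\frac{\ind{\theta(m)\in V(\omega^*)}}{|V(\omega^*)|}
=\frac{|V(\omega)|}Q\,\ind{m\in V(\omega)^\perp}$$
and sum over $\omega$. By Lemma~\ref{lemma:dictionary}, this gives
$W(\theta(m))/W=\rho_m W/(Q\,W(0))$. Taking $m=0$ shows that
$W=\sqrt Q\,W(0)$. Hence
$$\rho_m=\frac{W(\theta(m))}{W(0)},\qquad\sum_{m\in H}\rho_m=\sqrt Q.$$
The weight $W$ is unchanged by permutations of the directions and by
multiplication by a non-zero scalar. So $\rho=\rho_{e_I}$ does not depend on
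$I$, and Theorem~\ref{theo:comparison} gives $\rho_m\leq\rho$ for all $m\neq0$.
Thus $\sqrt Q-1\leq(Q-1)\rho$, which is the lower bound.

The event $\{m\in V^\perp\}$ contains the intersection of the decreasing events
$\{e_I\in V^\perp\}$ over the $I$ with $m_I\neq0$. Applying the FKG inequality
and summing over $m$, we get $q^{k/2}\geq(1+(q-1)\rho)^k$. This is the upper
bound.
\end{proof}

\section{Correlations at the self-dual point}\label{section:correlations}

A twist can be removed from any box by a change of variables. If the gauge
theory had only short-range dependence, the twist ratios would therefore be
almost constant in $\beta$. We now make this quantitative. In this section
$d=2i$, $\beta=\beta_\sd$, and $q$ is not a perfect square. We can then choose
$r$ as in \eqref{eq:r}. We fix a set $I$ of $i$ directions that contains $1$,
and put
$$m=(q/r)e_I,\qquad D=\Bigl|\frac{d\rho_m}{d\beta}(\beta_\sd)\Bigr|.$$

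\begin{lemma}\label{lemma:slope}
There is a constant $c_1>0$ such that $D\geq c_1\log N$.
\end{lemma}

\begin{proof}
The event $B=\{m\notin V^\perp\}$ is increasing and invariant under
translations, and its probability is $1-\rho_m$. If $A_r$ fails, then
$V\subset rH$ by \eqref{eq:Ar}, so $B$ fails. If $S_r$ occurs, then $m\in V$.
Moreover $m\cdot m=(q/r)^2$ is non-zero modulo $q$, since the exponent of $\ell$
in this integer is $2j$. Thus $S_r\subset B\subset A_r$, and
Lemma~\ref{lemma:uniform} gives $\eta\leq\phi_\sd(B)\leq1-\eta$. As
$dp/d\beta=1-p$, inequality \eqref{eq:differential} gives the result with
$c_1=(1-p_\sd)\gamma\eta^2$.
\end{proof}

\begin{theo}\label{theo:covariance}
Let $d=2i$, let $q$ not be a perfect square, and let $\beta=\beta_\sd$. There is
a constant $c>0$ such that, for every $N\geq4$, the torus contains plaquettes
$P,P'$ whose centres are at distance at least $\lfloor N/2\rfloor-1$ and for
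which
$$\Cov_\mu(u_P,u_{P'})\geq c\,\frac{\log^2N}{N^{2d}}.$$
\end{theo}

\begin{proof}
Let $z$ have law $\nu$, and decompose it into $(a_s,b_s)$ as in
Section~\ref{section:comparison}. Put
$$\xi=\chi(m\cdot[z]),\qquad Y_s=|b_s|+\tfrac12\bigl(|a_{s-1}|+|a_s|\bigr).$$
Then $|z|=\sum_sY_s$. By translation invariance the $Y_s$ have a common mean
$y$, and differentiating \eqref{eq:twist} gives
\begin{equation}\label{eq:D}
D=\kappa N\,\bigl|\Esp_\nu\bigl(\xi\,(Y_0-y)\bigr)\bigr|.
\end{equation}

\medskip
{\em Spectral decomposition.}
Let $K=K_0$ be the matrix \eqref{eq:transfer} without twist, so that
$W=\Tr K^N$. Let $L$ be the matrix obtained from $K$ by inserting the factor
$|b|+(|a|+|a'|)/2-y$ in the sum over $b$. Both matrices are real and, as the
substitution $b\mapsto-b$ shows, symmetric. Both are block diagonal with respect
to the class $[a]$. Since $m\in H'$, the variable $\xi$ depends only on $[a_0]$,
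so it takes one value on each block.

Choose a real orthonormal basis of eigenvectors of $K$, each supported in one
block. For the vector of index $\alpha$, let $\lambda_\alpha$ be its eigenvalue,
which is non-negative by Lemma~\ref{lemma:positive}, and let $\xi_\alpha$ be the
value of $\xi$ on its block. Let $L_{\alpha\alpha'}$ be the entries of $L$ in
this basis. With $s=\lfloor N/2\rfloor$, we have
\begin{align*}
\Esp_\nu\bigl(\xi\,(Y_0-y)\bigr)
&=\frac1W\sum_\alpha\xi_\alpha L_{\alpha\alpha}\lambda_\alpha^{N-1},\\
\Cov_\nu(Y_0,Y_s)
&=\frac1W\sum_{\alpha,\alpha'}L_{\alpha\alpha'}^2
\lambda_\alpha^{s-1}\lambda_{\alpha'}^{N-s-1}
\ \geq\ \frac1W\sum_\alpha L_{\alpha\alpha}^2\lambda_\alpha^{N-2}.
\end{align*}
Since $|\xi_\alpha|=1$ and $\sum_\alpha\lambda_\alpha^N=W$, the Cauchy--Schwarz
inequality and \eqref{eq:D} yield
$$\Cov_\nu(Y_0,Y_s)\geq\bigl|\Esp_\nu\bigl(\xi\,(Y_0-y)\bigr)\bigr|^2
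=\frac{D^2}{\kappa^2N^2}.$$

\medskip
{\em Return to the plaquette variables.}
Each of $Y_0$ and $Y_s$ is a combination of indicators $\ind{z(P)\neq0}$, with
positive coefficients that add up to $n/N$. Hence there are a plaquette $P$
occurring in $Y_0$ and a plaquette $P'$ occurring in $Y_s$ whose indicators have
covariance at least $D^2/(\kappa^2n^2)$. The first coordinates of their centres
are within $1/2$ of $0$ and of $s$ respectively. The centres are therefore at
distance at least $s-1\geq1$. By \eqref{eq:cov},
$\Cov_\mu(u_P,u_{P'})\geq D^2/n^2$, and we conclude with
Lemma~\ref{lemma:slope}.
\end{proof}

The second consequence no longer mentions the torus. Let $\Lambda_R=[-R,R]^d$,
viewed as a subcomplex of the cubical lattice $\Z^d$. A {\em boundary condition}
$g$ prescribes the values of $f$ on the $(i-1)$-cells contained in the boundary
of $\Lambda_R$. Let $\mu_R^g$ be the probability measure on the extensions of
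$g$ to $\Lambda_R$ that is proportional to
$\exp(\beta\sum_{P\subset\Lambda_R}u_P)$. Set
$$\Delta(R)=\max_{P,g,g'}\bigl|\mu_R^g(u_P=1)-\mu_R^{g'}(u_P=1)\bigr|,$$
where $P$ ranges over the plaquettes based at the origin.

\begin{theo}\label{theo:boundary}
Under the assumptions of Theorem~\ref{theo:covariance}, there is a constant
$c>0$ such that, for every integer $R\geq2$,
$$\Delta(R)\geq c\,\frac{\log R}{R^d}.$$
\end{theo}

\begin{proof}
Take $N=2R+2$. From the definition of $\Xi$,
\begin{equation}\label{eq:logrho}
\frac d{d\beta}\log\rho_m=\sum_{P\in\Pl}
\Bigl(\mu_m\bigl(\delta f(P)+\tau_m(P)=0\bigr)-\mu_0\bigl(\delta f(P)=0\bigr)\Bigr).
\end{equation}
Fix $P$. The box of radius $R$ around its base vertex embeds in $T$, and we
identify it with $\Lambda_R$. As the box is contractible, $\tau_m$ agrees there
with $\delta f_0$ for some cochain $f_0$ of the box.

Condition $\mu_m$ on the values of $f$ outside the box and on its boundary.
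Every plaquette that involves one of the remaining values lies in the box. The
conditional law of $f+f_0$ in the box is thus one of the measures $\mu_R^g$. The
same holds for the conditional law of $f$ under $\mu_0$. Both probabilities in
the term of index $P$ in \eqref{eq:logrho} are therefore averages of the numbers
$\mu_R^g(u_P=1)$, and they differ by at most $\Delta(R)$. Since
$0<\rho_m\leq1$, we obtain $n\Delta(R)\geq D/\rho_m\geq D$.
Lemma~\ref{lemma:slope} gives the result.
\end{proof}

\section{Bound on the erasure threshold of the four-dimensional toric code}
\label{section:erasure}

Let $q=2$, $i=2$ and $d=4$. The four-dimensional toric code \cite{DKLP02} has
one qubit on each plaquette of $T$ and encodes six qubits. Its two types of
stabilisers are the boundaries and the coboundaries. A set $E\subset\Pl$ of
erased qubits is {\em correctable} if and only if it supports no non-trivial
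logical operator. This means that every cycle supported in $E$ is a boundary and
every cocycle supported in $E$ is a coboundary.

Suppose that the qubits are erased independently with probability $\varepsilon$.
The no-cloning theorem limits the threshold to $1/2$. The results of
\cite{DKS20} give this value for the analogous codes on qudits of odd prime
dimension, but not for qubits. For qubits, the counting argument of \cite{DKP15}
gives the lower bound $1/5$. Applying \cite{DKS20} to three-dimensional subtori
gives the critical probability of bond percolation on $\Z^3$, numerically about
$0.249$. We are not aware of a better rigorous lower bound.

\begin{theo}\label{theo:erasure}
If $0<\varepsilon<\sqrt2-1$, then the erased set is correctable with probability
at least $1-2CN^{-\gamma(p_\sd-p)}$, where $p=2\varepsilon/(1+\varepsilon)<p_\sd$
and $C$ is the constant of Theorem~\ref{theo:main}.
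\end{theo}

\begin{proof}
For this value of $p$ we have $t=p/(2-p)=\varepsilon$, and the condition
$\varepsilon<\sqrt2-1$ is equivalent to $p<2-\sqrt2=p_\sd$. By
\eqref{eq:energy}, revealing the plaquettes one at a time couples $E$ with a set
$\omega$ of law $\phi_p$ in such a way that $E\subset\omega$.
Theorem~\ref{theo:main} then bounds the probability that $E$ supports a
non-trivial cycle by $CN^{-\gamma(p_\sd-p)}$. The set $E$ supports a non-trivial
cocycle exactly when $\{P^*:P\in E\}$ supports a non-trivial cycle. This last set
has the same law as $E$, so the same bound applies.
\end{proof}

\section{Concluding comments}\label{section:conclusion}

For Wegner's model, Sections~\ref{section:appearance}
and~\ref{section:correlations} combine into the following statement.

\begin{theo}\label{theo:final}
Consider Ising lattice gauge theory in four dimensions, and let
$\beta_\sd=\log(1+\sqrt2)$.
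\begin{enumerate}
\item If $\beta<\beta_\sd$, then $\phi_p(V=0)\to1$ and $\rho_m\to1$ for every
$m$, as $N\to\infty$.
\item If $\beta>\beta_\sd$, then $\phi_p(V=H)\to1$ and $\rho_m\to0$ for every
$m\neq0$.
\item If $\beta=\beta_\sd$, then $1/9\leq\rho_{e_I}\leq\sqrt2-1$ for all
$N\geq4$. Moreover, for some $c>0$, every such torus has two plaquettes at
distance at least $\lfloor N/2\rfloor-1$ with covariance at least
$cN^{-8}\log^2N$, and $\Delta(R)\geq cR^{-4}\log R$ for all $R\geq2$.
\end{enumerate}
\end{theo}

The third statement is compatible both with coexistence of phases and with a
continuous transition. Simulations indicate coexistence \cite{CJR79}, and our
arguments do not decide between the two. They do not give the area law below
$\beta_\sd$ either. To deduce it from the inequality of Tomboulis and Yaffe
\cite{TY85}, one would need a decay of order $e^{-cN^2}$ in
Theorem~\ref{theo:main}, in place of a power of $N$.

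The comparison of classes uses the factor $|\Cyc(\omega)|$ in the definition of
$\phi_p$, which turns probabilities into traces of positive matrices. We have no
substitute for it when the plaquettes are independent, and this is why
Theorem~\ref{theo:erasure} stops at $\sqrt2-1$. The binary case of the theorem
of \cite{DKS20} thus remains open.

\begin{conj}
The erasure threshold of the four-dimensional toric code on qubits is $1/2$.
\end{conj}

\end{document}
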